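\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\setlist[enumerate]{label=({\arabic*})}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Critical Moments for Invariant Measures\\ of Hilbert Space Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Hilbert space operator which preserves a non-trivial probability measure with finite second moment has a unimodular eigenvalue. Recent counterexamples to a problem of Flytzanis show that the moment condition cannot be deleted. We determine how far it can be weakened. In general it cannot be weakened at all: for every $\psi(t)=o(t^2)$, some operator without eigenvalues has a mixing measure of full support for which $\psi(\|x\|)$ is integrable. For measures of positive entropy, however, a finite first moment already forces a set of eigenvalues of positive Lebesgue measure, and this is again optimal. For the existence of bounded orbits, the corresponding critical orders are $1$ and $2/3$. Our examples are limits of chains of shift-like operators.
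\end{abstract}

%##############################
\section{Introduction}
%##############################

Eigenvectors with unimodular eigenvalues are the classical source of invariant measures in linear dynamics. A random series of such vectors has an invariant law, and many frequently hypercyclic operators were discovered in this way \cite{BG}. On Hilbert space there is a converse, which originates in the work of Flytzanis \cite{Fl}: if an operator preserves a probability measure $\mu\neq\delta_0$ with $\int\|x\|^2\,d\mu<\infty$, then it has a unimodular eigenvalue. This form of the statement can be found in Grivaux and L\'opez-Mart\'inez \cite[Theorem 1.7]{GLM}.

Whether the integrability assumption is needed is a problem going back to Flytzanis. Grivaux, Matheron and Menet \cite[Questions 7.2 and 7.3]{GMM} asked if a Hilbert space operator without eigenvalues can be ergodic, or can at least have a non-trivial invariant measure. Grivaux \cite[Question 5.8]{Gr} asked the same for the universal operators of Glasner and Weiss \cite{GW}, which model all aperiodic ergodic systems.

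These questions were answered very recently. Steenbeck found an invertible Hilbert space operator with empty point spectrum and a non-trivial invariant measure (we quote this result from \cite[Section 21.9]{Zh}). Zhao \cite{Zh} gave an example with an ergodic measure of full support, for which $\delta_0$ is the only invariant measure with finite first moment, and also a universal example \cite[Theorem 21.19]{Zh}. Thus some integrability is needed, and the problem becomes to decide how much. Is a first moment enough? Does the answer depend on the dynamics of the measure? In this article we find the exact thresholds.

Our examples are related to the shift-like operators of D'Aniello, Darji and Maiuriello \cite{DDM}. They read a function along the iterates of a wandering set, obtain a factor map onto a weighted shift, and lift dynamical properties through this map by means of a selector. We link infinitely many shift-like operators by intertwining maps, and we let the levels of finite towers play the role of the iterates of a wandering set. The maps are arranged so that lifting an eigenvector never decreases its norm. A stationary process, on the other hand, can be lifted to one which is large but rarely non-zero, and hence is small in every moment below a critical order. In the opposite direction, we prove that at the critical order a measure of positive entropy forces the operator to have a shift-like part.

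To state the result, let $H$ be a separable infinite-dimensional complex Hilbert space and $T$ a bounded operator on $H$. A {\em complete orbit} of $T$ is a sequence $(x_n)_{n\in\Z}$ with $x_{n+1}=Tx_n$ for all $n$. We consider two properties, and attach two exponents to each:
\[
\begin{array}{ll|c|c}
 &\text{Property P} & \ \alpha\  & \beta\\ \hline
\text{(EV)} & T \text{ has an eigenvalue of modulus one} & 2 & 1\\
\text{(BO)} & T \text{ has a non-zero bounded complete orbit} & 1 & 2/3
\end{array}
\]
For invertible $T$, the failure of (BO) is expansivity. Invariant measures are always Borel probability measures, and $\psi$ denotes a continuous function from $[0,\infty)$ to $[0,\infty)$.

\begin{thmA}
Let Property P be (EV) or (BO), and let $\alpha$ and $\beta$ be its exponents.
\begin{enumerate}
\item If $T$ has an invariant measure $\mu\ne\delta_0$ with $\int\|x\|^\alpha d\mu<\infty$, then $T$ has Property P.
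\item If $T$ has an invariant measure $\mu$ of positive entropy with $\int\|x\|^\beta d\mu<\infty$, then $T$ has Property P.
\item If $\psi(t)=o(t^\alpha)$ as $t\to\infty$, there is an operator $T$ without Property P having an invariant measure $\mu$ which has full support, is mixing of all orders, and satisfies $\int\psi(\|x\|)\,d\mu<\infty$.
\item If $\psi(t)=o(t^\beta)$ as $t\to\infty$, there is an operator $T$ without Property P such that every aperiodic system is isomorphic to $(H,\mu,T)$ for some invariant measure $\mu$ of full support with $\int\psi(\|x\|)\,d\mu<\infty$.
\end{enumerate}
The operators in (3) and (4) are invertible, have no eigenvalues at all, and satisfy $\|T^n\|\le(1+|n|)^2$ for all $n\in\Z$.
\end{thmA}

Part (3) shows that $\alpha$ is optimal. For instance, $\psi(t)=t^2/\log(e+t)$ gives a frequently hypercyclic operator without eigenvalues whose mixing measure has finite moments of every order less than $2$. Part (4), applied to a Bernoulli shift, shows that $\beta$ is optimal. Part (2) leads to a characterization: $T$ has an invariant measure of positive entropy with finite first moment if and only if its unimodular eigenvalues form a set of positive Lebesgue measure (Corollary~\ref{char}).

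Part (1) is listed for comparison only. For (EV) it is the known theorem quoted above, and for (BO) it is elementary. In (4), the existence of a universal operator without eigenvalues is due to Zhao; our contribution there is the optimal integrability. To the best of our knowledge, (2) and (3) are new.

%##############################
\section{Preliminary Definitions}
%##############################

We collect here the terminology and the standard results that we use. For ergodic theory we refer to \cite{Wa}.

\begin{defn}
Let $\mu$ be an invariant measure of $T$.
\begin{itemize}
\item $\mu$ is {\em mixing of all orders} if, for all Borel sets $A_1,\dots,A_l$, we have $\mu(\bigcap_i T^{-n_i}A_i)\to\prod_i\mu(A_i)$ as $\min_{i\ne j}|n_i-n_j|\to\infty$.
\item The {\em entropy of a finite partition} $\xi$ is
\[h_\mu(T,\xi)=\lim_{N\to\infty}\frac1N\Ent_\mu\Big(\bigvee_{j=0}^{N-1}T^{-j}\xi\Big),\]
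where $\Ent_\mu$ is the Shannon entropy. The {\em entropy of $\mu$} is $\sup_\xi h_\mu(T,\xi)$.
\item The sets $A$ with $h_\mu(T,\{A,H\setminus A\})=0$ form a $\sigma$-algebra, the {\em Pinsker algebra}. If it contains only sets of measure $0$ or $1$, then $\mu$ has {\em completely positive entropy}.
\end{itemize}
\end{defn}

The entropy of $\mu$ is zero exactly when every Borel set is in the Pinsker algebra. Factors of i.i.d.\ processes have completely positive entropy.

An {\em aperiodic system} $(Z,\eta,R)$ consists of a standard Borel space $Z$, a probability measure $\eta$, and a Borel automorphism $R$ preserving $\eta$ whose periodic points form a null set. Rokhlin's lemma says that for $N\ge1$ and $\epsilon>0$ there is a Borel set $W$ such that $W,RW,\dots,R^{N-1}W$ are disjoint and their union has measure greater than $1-\epsilon$. We need two consequences.

\begin{lem}\label{rokhlin}
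Let $(Z,\eta,R)$ be an aperiodic system.
\begin{enumerate}
\item For each $N\ge1$ there is a Borel set $A$ with $\eta(A)\le2/N$ such that every $z\in Z$ satisfies $R^jz\in A$ for some $0\le j<N$.
\item If $\eta(Z')>0$ and $L\ge1$, there are sets $A\subseteq Z'$ of arbitrarily small positive measure for which the sets $R^nA$, $|n|\le L$, are disjoint.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\epsilon=1/N$ and let $A$ be the top level together with the complement of the tower. For (2), take $\epsilon=\eta(Z')$ and $N>2L$ large, and intersect $Z'$ with a suitable level.
\end{proof}

We use two probabilistic tools. The first is {\em Sudakov's inequality} \cite[Theorem 3.18]{LT}. There is an absolute constant $C_0$ such that, if $\gamma_j$ are independent standard real Gaussian variables, $K\subseteq\R^N$ is bounded and $\rho>0$, then $K$ is covered by at most
\begin{equation}\label{sudakov}
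\exp\Big(C_0\,\rho^{-2}\Big(\Ex\sup_{v\in K}\sum_j\gamma_jv_j\Big)^2\Big)
\end{equation}
closed Euclidean balls of radius $\rho$.

The second is the {\em Poisson process} $\Pi$ whose intensity is a non-atomic $\sigma$-finite measure $\nu$ on a standard Borel space \cite{Ki}. This is a random countable set. The number $\Pi(A)$ of its points in $A$ is a Poisson variable of mean $\nu(A)$, and its restrictions to disjoint sets are independent. One has $\Ex\sum_{y\in\Pi}f(y)=\int f\,d\nu$ for $f\ge0$. For real $f$ with $\int\min(1,|f|)\,d\nu<\infty$, Campbell's formula reads
\begin{equation}\label{campbell}
\Ex\exp\Big(i\sum_{y\in\Pi}f(y)\Big)=\exp\int(e^{if}-1)\,d\nu.
\end{equation}

From now on we write
\[w(n)=(1+|n|)^{-2},\qquad n\in\Z.\]
Note that $\sum_nw(n)^q<\infty$ for $q\ge2/3$. The next lemma replaces $\psi$ by a more convenient function.

\begin{lem}\label{gauge}
Let $q\ge2/3$ and $\psi(t)=o(t^q)$. There is a continuous, concave, strictly increasing and unbounded function $\chi$ on $[0,\infty)$, with $0\le\chi(u)\le u$, such that $\psi(t)-\chi(t^q)$ is bounded above and
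\[\chi^*(u):=\sum_{n\in\Z}\chi\big(u\,w(n)^q\big)=o(u)\qquad\text{as }u\to\infty.\]
\end{lem}

\begin{proof}
Choose $u_1<u_2<\cdots$ with $u_j\ge2^j$ and $\psi(u^{1/q})\le2^{-j}u$ for $u\ge u_j$. Put $\chi(u)=\sum_{j\ge1}2^{-j}\min(u,u_{j+1})$. On $[u_j,u_{j+1}]$ we have $\chi(u)\ge2^{-j}u\ge\psi(u^{1/q})$. Dominated convergence gives first $\chi(u)/u\to0$, and then $\chi^*(u)/u\to0$. The other properties are clear.
\end{proof}

By concavity and continuity, $\chi(\sum_iu_i)\le\sum_i\chi(u_i)$ for every sequence of non-negative numbers, with the convention $\chi(\infty)=\infty$.

%##############################
\section{Properties Lost Along Chains of Shifts}
%##############################

For $d\ge1$, let $L_d$ be the Hilbert space of all $x:\Z\to\C^d$ such that
\[\|x\|^2=\sum_{n\in\Z}w(n)^2|x(n)|^2<\infty,\]
where $|\cdot|$ is the Euclidean norm, and let $(Bx)(n)=x(n+1)$. This is the composition operator of the translation on $\Z\times\{1,\dots,d\}$, a dissipative system of bounded distortion generated by $\{0\}\times\{1,\dots,d\}$. So $B$ is shift-like in the sense of \cite{DDM}. Every point of the unit circle $\T$ is an eigenvalue of $B$.

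A polynomial $\Gamma(\lambda)=\sum_{j\ge0}\Gamma^{(j)}\lambda^j$ whose coefficients are $d\times d'$ matrices defines a bounded operator
\[\Gamma(B):L_{d'}\to L_d,\qquad(\Gamma(B)x)(n)=\sum_j\Gamma^{(j)}x(n+j),\]
which intertwines the two shifts. Given dimensions $d_k$ and $d_k\times d_{k+1}$ matrix polynomials $\Gamma_k$, $k\ge0$, we obtain a commutative diagram, which we call a {\em chain}:
\[
\begin{tikzcd}[column sep=large]
L_{d_0}\arrow[d,"B"] & L_{d_1}\arrow[l,"\Gamma_0(B)"']\arrow[d,"B"] & L_{d_2}\arrow[l,"\Gamma_1(B)"']\arrow[d,"B"] & \cdots\arrow[l]\\
L_{d_0} & L_{d_1}\arrow[l,"\Gamma_0(B)"'] & L_{d_2}\arrow[l,"\Gamma_1(B)"'] & \cdots\arrow[l]
\end{tikzcd}
\]

\begin{defn}
The {\em limit} of the chain is the pair $(E,S)$, where
\[E=\Big\{x=(x_k)_{k\ge0}:\ x_k\in L_{d_k},\ \ x_k=\Gamma_k(B)x_{k+1},\ \ \|x\|^2=\sum_k\|x_k\|^2<\infty\Big\}\]
and $Sx=(Bx_k)_{k\ge0}$.
\end{defn}

The space $E$ is a closed subspace of the Hilbert sum of the $L_{d_k}$. Since $w(j-n)\le(1+|n|)^2w(j)$, the operator $S$ is invertible and
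\begin{equation}\label{growth}
\|S^n\|\le(1+|n|)^2,\qquad n\in\Z.
\end{equation}
In particular, all eigenvalues of $S$ lie on $\T$. We now give conditions under which none of the eigenvectors of the shifts survives in the limit.

\begin{lem}\label{lost}
Let $(E,S)$ be the limit of a chain.
\begin{enumerate}
\item If $\|\Gamma_k(\lambda)\|\le1$ for all $k$ and all $\lambda\in\T$, then $S$ has no eigenvalues.
\item If $|(\Gamma_k(B)u)(n)|\le\frac12\sup_{j\ge n}|u(j)|$ for all $k$, $n$ and $u\in L_{d_{k+1}}$, then $\sup_{n\ge0}\|S^nx\|=\infty$ for every $x\ne0$. In particular, $S$ fails (BO) and has no eigenvalues.
\end{enumerate}
\end{lem}

\begin{proof}
(1). Let $Sx=\lambda x$ with $\lambda\in\T$. Then $x_k(n)=\lambda^nx_k(0)$, so $x_k(0)=\Gamma_k(\lambda)x_{k+1}(0)$. Hence $|x_k(0)|$ is non-decreasing in $k$. As $\sum_k|x_k(0)|^2\le\|x\|^2$, we get $x=0$.

(2). Suppose that the forward orbit of $x$ is bounded. Fix $n\in\Z$ and put $s_k=\sup_{j\ge n}|x_k(j)|$. The sequence $(s_k)$ is bounded, because $|x_k(j)|\le\|S^jx\|$. By hypothesis $s_k\le s_{k+1}/2$. Hence all $s_k$ vanish, and since $n$ is arbitrary, $x=0$.
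\end{proof}

Our examples will be restrictions of $S$ to non-zero closed subspaces invariant under $S$ and $S^{-1}$. Such a restriction inherits (\ref{growth}) and the conclusions of Lemma~\ref{lost}. Having no eigenvalues, it acts on an infinite-dimensional space, which we may identify with $H$.

Next we describe how to map a dynamical system into $E$. Let $\tau$ be a bimeasurable bijection of a measurable space $Y$. We call measurable functions $\varphi_k:Y\to\C^{d_k}$ {\em compatible} if
\begin{equation}\label{compatible}
\varphi_k=\sum_j\Gamma_k^{(j)}\,\varphi_{k+1}\circ\tau^j,\qquad k\ge0.
\end{equation}
Their {\em orbit map} $\Phi$ is defined by $\Phi(y)_k(n)=\varphi_k(\tau^ny)$. The set of $y$ with $\sum_k\|\Phi(y)_k\|^2<\infty$ is measurable and $\tau$-invariant. On this set $\Phi$ is a measurable map into $E$, and
\[\Phi\circ\tau=S\circ\Phi.\]
We put $\Phi=0$ off this set. If $|\varphi_k|\le a\one_A$ and $0<q\le2$, then
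\begin{equation}\label{level}
\|\Phi(y)_k\|^q\le a^q\sum_{n\in\Z}w(n)^q\,\one_A(\tau^ny).
\end{equation}

%##############################
\section{Proof for Measures of Positive Entropy}
%##############################

In this section $T$ is an arbitrary bounded operator on $H$. For $2\le s\le\infty$, let $H_s(T)$ be the closure of the subspace
\[\{x_0:\ (x_n)_{n\in\Z}\text{ is a complete orbit of $T$ belonging to }\ell^s(\Z;H)\}.\]
One may think of $H_2(T)$ as the shift-like part of $T$: a square-summable complete orbit gives a bounded map $(c_n)\mapsto\sum_nc_nx_{-n}$ which intertwines the backward shift of $\ell^2(\Z)$ with $T$. We begin with a dual description of these spaces.

\begin{lem}\label{dual}
Let $1/p+1/s=1$, $y\perp H_s(T)$ and $\epsilon>0$. There are $M\ge1$ and $e_0,\dots,e_{2M}\in H$ with $\sum_n\|e_n\|^p\le\epsilon^p$ and
\[\langle T^Mx,y\rangle=\sum_{n=0}^{2M}\langle T^nx,e_n\rangle\qquad\text{for all }x\in H.\]
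\end{lem}

\begin{proof}
Let $V\subseteq\ell^p(\Z;H)$ consist of the sequences $(u_{n-1}-T^*u_n)_n$ with $u$ finitely supported. For any sequence $(x_n)$ in $H$,
\[\sum_n\langle x_n,u_{n-1}-T^*u_n\rangle=\sum_n\langle x_{n+1}-Tx_n,u_n\rangle.\tag{$\star$}\]
So the annihilator of $V$ is the space of complete orbits in $\ell^s(\Z;H)$. Let $\tilde y$ be the sequence equal to $y$ at $0$ and to zero elsewhere. By the Hahn--Banach theorem, $\tilde y\in\overline V$. Choose $u$, supported in some interval $[-M,M-1]$, such that the sequence $e'_n=\tilde y_n-(u_{n-1}-T^*u_n)$ has norm at most $\epsilon$. It is supported in $[-M,M]$. If $x_n=T^{M+n}x$ for $n\ge-M$, the right side of ($\star$) vanishes. Thus $e_n=e'_{n-M}$ is as required.
\end{proof}

{\em Proof of Theorem A(1).} For (EV) this is \cite[Theorem 1.7]{GLM}. If (BO) fails, then $H_\infty(T)=\{0\}$. Lemma~\ref{dual} and the invariance of $\mu$ give $\int|\langle x,y\rangle|\,d\mu\le\epsilon\int\|x\|\,d\mu$ for all $y$ and $\epsilon>0$. If the last integral is finite, this forces $\mu=\delta_0$.\qed

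\medskip
The next proposition says that no entropy is left once $H_s(T)$ is factored out. The use of Gaussian randomization and Sudakov's inequality to bound covering numbers is in the spirit of Bourgain's entropy criterion \cite{Bo}.

\begin{prop}\label{pinsker}
Let $2/3\le q\le1$, and define $s\in[2,\infty]$ by $1/q+1/s=3/2$. Let $\mu$ be an invariant measure of $T$ with $\int\|x\|^qd\mu<\infty$. If $y\perp H_s(T)$, then $g(x)=\re\langle x,y\rangle$ is measurable with respect to the Pinsker algebra of $\mu$.
\end{prop}

\begin{proof}
All but countably many $\theta\in\R$ satisfy $\mu(g=\theta)=0$. It suffices to show that, for such $\theta$, the partition $\xi=\{\{g>\theta\},\{g\le\theta\}\}$ has zero entropy.

Fix $0<\delta<1/2$. Choose $\kappa,L>0$ such that
\[\mu(|g-\theta|\le\kappa)\le\delta^2\qquad\text{and}\qquad\int(\|x\|/L)^q\,d\mu\le\delta^2.\]
Apply Lemma~\ref{dual} with $\epsilon=\kappa\delta/L$, and note that $1/p=1/q-1/2$. Put $e_n=0$ for $n\notin[0,2M]$.

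List $0,\dots,2M$ in order of decreasing $\|e_n\|$. For an integer $r\ge0$, let $J(r)$ be the set of the first $r$ indices in the list (all of them if $r>2M$). Let $e^{r}_n=0$ for $n\in J(r)$ and $e_n^{r}=e_n$ otherwise. Then $\|e_n^r\|\le\epsilon(r+1)^{-1/p}$. Since $p\le2$, we obtain Stechkin's estimate
\begin{equation}\label{stechkin}
\sum_n\|e_n^r\|^2\le\big(\epsilon(r+1)^{-1/p}\big)^{2-p}\epsilon^p=\epsilon^2(r+1)^{1-2/p}.
\end{equation}

Let $N\ge2M$. For $x\in H$ and $0\le t<2N$, put $r_t(x)=\lfloor(\|T^tx\|/L)^q\rfloor$. Let $\Omega$ be the set of all $x$ such that
\[\sum_{t=0}^{2N-1}r_t(x)\le2\delta N\quad\text{and}\quad\#\{0\le j<N:|g(T^{M+j}x)-\theta|\le\kappa\}\le\delta N.\]
By Markov's inequality, $\mu(\Omega)\ge1-2\delta$. The {\em name} of $x$ is the word in $\{0,1\}^N$ which records for which $0\le j<N$ one has $g(T^{M+j}x)>\theta$. We count the names of the points of $\Omega$.

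Fix a sequence ${\bf r}=(r_t)_{0\le t<2N}$ of non-negative integers with sum at most $2\delta N$, and consider the subset of $\R^N$
\[K_{\bf r}=\Big\{\Big(\sum_{t=0}^{2N-1}\re\langle z_t,e^{r_t}_{t-j}\rangle\Big)_{0\le j<N}:\ z_t\in H,\ \|z_t\|\le L(r_t+1)^{1/q}\Big\}.\]
Using (\ref{stechkin}) and $1/q+1/2-1/p=1$, we have
\begin{align*}
\Ex\sup_{v\in K_{\bf r}}\sum_j\gamma_jv_j
&=\sum_tL(r_t+1)^{1/q}\;\Ex\Big\|\sum_j\gamma_je^{r_t}_{t-j}\Big\|\\
&\le L\epsilon\sum_t(r_t+1)\ \le\ 3\kappa\delta N.
\end{align*}
By (\ref{sudakov}), we can fix a covering of $K_{\bf r}$ by at most $e^{9C_0\delta N}$ balls of radius $\kappa\sqrt{\delta N}$.

Let $x\in\Omega$ satisfy $r_t(x)=r_t$ for all $t$. The choice $z_t=T^tx$ gives a point $v\in K_{\bf r}$. By Lemma~\ref{dual},
\[g(T^{M+j}x)=\sum_{t=0}^{2N-1}\re\langle T^tx,e_{t-j}\rangle,\qquad0\le j<N.\]
Hence $v_j=g(T^{M+j}x)$ unless $t-j\in J(r_t)$ for some $t$. There are at most $\sum_tr_t\le2\delta N$ such exceptional $j$. Let $v'$ be the center of a ball of the covering which contains $v$. Then $|v_j-v'_j|>\kappa$ for at most $\delta N$ indices. Finally, $|g(T^{M+j}x)-\theta|\le\kappa$ for at most $\delta N$ indices. For every other $j$, the numbers $g(T^{M+j}x)$ and $v'_j$ lie on the same side of $\theta$. So the name of $x$ differs in at most $4\delta N$ places from a word determined by $v'$.

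The number of sequences of $n$ non-negative integers with sum at most $m$ is at most $\delta^{-m}(\sum_{i\ge0}\delta^i)^n=\delta^{-m}(1-\delta)^{-n}$. We apply this to ${\bf r}$ and to the indicator of the places just mentioned. It follows that the points of $\Omega$ have at most
\[\delta^{-6\delta N}(1-\delta)^{-3N}e^{9C_0\delta N}=:e^{c(\delta)N}\]
names, where $c(\delta)\to0$ as $\delta\to0$. Conditioning on the partition $\{\Omega,H\setminus\Omega\}$, we obtain
\[\Ent_\mu\Big(\bigvee_{j=0}^{N-1}T^{-j}\xi\Big)=\Ent_\mu\Big(\bigvee_{j=0}^{N-1}T^{-M-j}\xi\Big)\le\log2+c(\delta)N+2\delta N\log2.\]
Dividing by $N$, and letting $N\to\infty$ and then $\delta\to0$, we get $h_\mu(T,\xi)=0$.
\end{proof}

{\em Proof of Theorem A(2).} Take $q=\beta$, so that $s=2$ for (EV) and $s=\infty$ for (BO). The functions $\re\langle\cdot,y\rangle$, $y\in H$, generate the Borel sets. Since the entropy is positive, Proposition~\ref{pinsker} shows that $H_s(T)\ne\{0\}$. For $s=\infty$ this is (BO). For $s=2$, let $(x_n)$ be a non-zero square-summable complete orbit. Then
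\begin{equation}\label{field}
f(\lambda)=\sum_{n\in\Z}\lambda^{-n}x_n
\end{equation}
is a non-zero element of $L^2(\T;H)$, and $Tf(\lambda)=\lambda f(\lambda)$ almost everywhere. So every $\lambda$ in a set of positive Lebesgue measure is an eigenvalue.\qed

\begin{cor}\label{char}
The following statements are equivalent.
\begin{enumerate}
\item $T$ has an invariant measure of positive entropy with finite first moment.
\item The unimodular eigenvalues of $T$ form a set of positive Lebesgue measure.
\item $T$ has an invariant Gaussian measure of positive entropy.
\end{enumerate}
Moreover, if $T$ has an invariant measure with full support, completely positive entropy and finite first moment, then its unimodular eigenvectors span a dense subspace of $H$.
\end{cor}

\begin{proof}
The orthogonal projection $Q(\lambda)$ onto $\ker(T-\lambda)$ is the strong limit of $(I+n(T-\lambda)^*(T-\lambda))^{-1}$. So $\lambda\mapsto Q(\lambda)v$ is Borel for each $v$, and the set in (2) is Borel. We have just proved that (1) implies (2), and (3) clearly implies (1).

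Assume (2). For some vector $v$ of an orthonormal basis, $Q(\cdot)v$ is a non-zero element of $L^2(\T;H)$. Then $x_n=\int_\T\lambda^nQ(\lambda)v\,d\lambda$, with $d\lambda$ the normalized Lebesgue measure, is a non-zero square-summable complete orbit. If $\zeta_n$ are independent standard complex Gaussian variables, the law of $\sum_n\zeta_nx_n$ is an invariant Gaussian measure. It is a non-trivial factor of an i.i.d.\ process, so its entropy is positive.

For the last statement, let $y\perp H_2(T)$. By Proposition~\ref{pinsker}, $\re\langle\cdot,y\rangle$ is constant almost everywhere, hence everywhere, and so $y=0$. Thus $H_2(T)=H$. It remains to note that in (\ref{field}) the vector $x_0=\int_\T f(\lambda)\,d\lambda$ lies in the closed span of the unimodular eigenvectors.
\end{proof}

%##############################
\section{Proof for Mixing Measures}
%##############################

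We now prove Theorem A(3), using a chain with $d_k=1$ for all $k$. The measure is a Poisson sum over an infinite measure-preserving system built by cutting and stacking. Three of the ingredients are known: generalized Rudin--Shapiro polynomials (see \cite{Qu}), Sidon-type spacing of the columns (see \cite{Ry}), and the mixing criterion for Poisson suspensions (see \cite{Ro}). We prove the versions that we need. The first lemma combines the first two.

\begin{lem}\label{flat}
Let $b\ge2$ and $l,D\ge1$ be integers, and let $r=b^l$. There are a set $C$ of $r$ positive multiples of $D$ and numbers $\omega(c)\in\T$, $c\in C$, such that
\begin{enumerate}
\item $\big|\sum_{c\in C}\omega(c)\lambda^c\big|\le\sqrt{br}$ for all $\lambda\in\T$;
\item $\#(C\cap(C+d))\le r/b$ for every integer $d\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Both properties are preserved by dilating $C$, so we may take $D=1$. Put $Q=2^b$. For ${\bf j}=(j_1,\dots,j_l)\in\{0,\dots,b-1\}^l$, define
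\[c({\bf j})=\sum_{t=1}^l2^{j_t}Q^{t-1},\qquad\omega(c({\bf j}))=\exp\Big(\frac{2\pi i}b\sum_{t=1}^{l-1}j_tj_{t+1}\Big).\]
The numbers $c({\bf j})$ are distinct, and we let $C$ be the set of them.

(1). Let $F=(e^{2\pi ijj'/b})_{0\le j,j'<b}$, a matrix of norm $\sqrt b$. Let $U_t$ be the diagonal unitary matrix with entries $\lambda^{2^jQ^{t-1}}$, and let $v=(1,\dots,1)^\top$. The sum equals $v^\top U_1FU_2\cdots FU_lv$, whose modulus is at most $b\cdot b^{(l-1)/2}=\sqrt{br}$.

(2). An integer has at most one expansion $\sum_t\delta_tQ^{t-1}$ with integer digits $|\delta_t|<Q/2$. Hence the equation $c({\bf j})-c({\bf j}')=d$ determines all the differences $2^{j_t}-2^{j'_t}$. One of them is non-zero, and it determines the corresponding $j_t$. This leaves at most $b^{l-1}$ choices for ${\bf j}$.
\end{proof}

Let $\alpha\in\{2,1\}$ and $\psi(t)=o(t^\alpha)$, and let $\chi$ be given by Lemma~\ref{gauge} with $q=\alpha$. Put $b_k=k+2$ and $m_0=a_0=1$. We choose inductively a power $r_k$ of $b_k$ and set
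\[m_{k+1}=m_k/r_k,\qquad a_{k+1}=(b_kr_k)^{1/\alpha}a_k.\]
Since $\chi^*(u)=o(u)$ and $2/(3\alpha)<1$, we can take $r_k$ so large that
\begin{equation}\label{choice}
m_{k+1}\,\chi^*(a_{k+1}^\alpha)\le2^{-k}\qquad\text{and}\qquad m_{k+1}\,a_{k+1}^{2/3}\le2^{-k}.
\end{equation}
Let $h_0=0$. Given $h_k$, let $C_k$ and $\omega_k$ be provided by Lemma~\ref{flat} for $b_k$, $r_k$ and $D=2h_k+1$, and put $h_{k+1}=h_k+\max C_k+1$. Our chain is
\[\Gamma_k(\lambda)=(b_kr_k)^{-1/\alpha}\sum_{c\in C_k}\omega_k(c)\lambda^c.\]
If $\alpha=2$, it satisfies the hypothesis of Lemma~\ref{lost}(1). If $\alpha=1$, it satisfies that of Lemma~\ref{lost}(2). In both cases its limit $(E,S)$ fails Property P and has no eigenvalues.

We turn to the underlying system. Let $\D$ be the unit disc and
\[Y_k=\{-h_k,\dots,h_k\}\times\D\times\prod_{j\ge k}C_j.\]
Give $Y_k$ the measure which is $m_k$ times the product of counting measure, normalized area, and the uniform probabilities on the $C_j$. We embed $Y_k$ into $Y_{k+1}$ by
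\[(n,\zeta,c_k,c_{k+1},\dots)\mapsto\big(n-c_k,\ \overline{\omega_k(c_k)}\,\zeta,\ c_{k+1},\dots\big).\]
This map is injective, since distinct elements of $C_k$ differ by more than $2h_k$, and it preserves measure. It also increases, by at least one, the distance from the first coordinate to each end of its range. Let $(Y,\nu)$ be the increasing union of the $Y_k$. Adding $1$ to the first coordinate is consistent with the embeddings, and defines a measure-preserving bijection $\tau$ of $Y$.

Let $W_k\subseteq Y_k$ be the set where the first coordinate is $0$, so that $\nu(W_k)=m_k$. The embedding shows that $W_k$ is the disjoint union of the sets $\tau^{-c}W_{k+1}$, $c\in C_k$.

\begin{lem}\label{zerotype}
For all $u,v\in L^2(\nu)$, we have $\int|u|\,|v\circ\tau^n|\,d\nu\to0$ as $|n|\to\infty$.
\end{lem}

\begin{proof}
By density, we may suppose that $u$ and $v$ are bounded and supported in some $Y_k$. As $Y_k$ is covered by finitely many translates of $W_0$, it suffices to prove that $\nu(W_0\cap\tau^{-n}W_0)\to0$.

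Let $n\ne0$, and suppose that $y=(0,\zeta,c_0,\dots)$ and $\tau^ny=(0,\zeta',c'_0,\dots)$ both lie in $W_0$. Comparing first coordinates in $Y_l$ for large $l$, we get $n=\sum_{k<l}(c_k-c'_k)$. Let $K<l$ be the last index with $d:=c_K-c'_K\ne0$. Then $d$ is a non-zero multiple of $2h_K+1$, and
\[|n-d|\le\sum_{k<K}\max C_k\le h_K.\]
It follows that $h_K<|n|<h_{K+1}$. So $n$ determines $K$, and then it also determines $d$. Since $c_K\in C_K\cap(C_K+d)$, Lemma~\ref{flat}(2) gives $\nu(W_0\cap\tau^{-n}W_0)\le1/b_K$. Finally, $K\to\infty$ as $|n|\to\infty$.
\end{proof}

Define $\varphi_k(0,\zeta,c_k,\dots)=a_k\zeta$ on $W_k$, and $\varphi_k=0$ elsewhere. These functions are compatible. Indeed, off $W_k$ both sides of (\ref{compatible}) vanish. At $y=(0,\zeta,c_k,\dots)\in W_k$ only the term $j=c_k$ contributes, and it equals
\[(b_kr_k)^{-1/\alpha}\,\omega_k(c_k)\,a_{k+1}\overline{\omega_k(c_k)}\,\zeta=a_k\zeta.\]
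Let $\Phi$ be their orbit map. By (\ref{level}) and (\ref{choice}), the series defining $\|\Phi\|$ converges almost everywhere and
\begin{equation}\label{integrable}
\int\|\Phi\|^{2/3}d\nu\le\sum_km_ka_k^{2/3}\sum_nw(n)^{2/3}<\infty.
\end{equation}
Let $\mathcal R$ be the essential range of $\Phi$, that is, the set of $x\in E$ such that $\nu(\|\Phi-x\|<\epsilon)>0$ for every $\epsilon>0$. Then $\Phi\in\mathcal R$ almost everywhere, $S\mathcal R=\mathcal R$, and $\mathcal R\neq\{0\}$. We let $H$ be the closed linear span of $\mathcal R$, and $T=S|_H$.

Let $\Pi$ be the Poisson process of intensity $\nu$. By (\ref{integrable}), the series
\[X=\sum_{y\in\Pi}\Phi(y)\]
almost surely converges absolutely in $H$. Let $\mu$ be the law of $X$. Since $\tau(\Pi)$ has the same law as $\Pi$, the measure $\mu$ is $T$-invariant. Three things remain to be checked.

\medskip
{\em Proof: $\psi(\|x\|)$ is integrable.} We have $|X_k(n)|\le a_k\Pi(\tau^{-n}W_k)$. As $\alpha\le2$,
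\[\|X\|^\alpha\le\sum_{k,n}a_k^\alpha w(n)^\alpha\,\Pi(\tau^{-n}W_k)^2.\]
The variable $\Pi(\tau^{-n}W_k)^2$ is integer-valued and has mean $m_k+m_k^2\le2m_k$. By the subadditivity of $\chi$ and (\ref{choice}),
\[\Ex\,\chi(\|X\|^\alpha)\le\sum_k2m_k\,\chi^*(a_k^\alpha)<\infty.\]
Hence $\int\psi(\|x\|)\,d\mu<\infty$.

\medskip
{\em Proof: $\mu$ is mixing of all orders.} Let $v_1,\dots,v_l\in H$. Put $f_j(x)=e^{i\re\langle x,v_j\rangle}$ and $u_j=f_j\circ\Phi-1$. The functions $u_j$ are bounded, and they are integrable by (\ref{integrable}). By (\ref{campbell}),
\[\int\prod_jf_j\circ T^{n_j}\,d\mu=\exp\int\Big(\prod_j(1+u_j\circ\tau^{n_j})-1\Big)d\nu.\]
Expand the product on the right. By Lemma~\ref{zerotype}, the integral of each term with at least two factors tends to zero when the gaps between the $n_j$ tend to infinity. So the limit is $\prod_j\exp\int u_j\,d\nu=\prod_j\int f_j\,d\mu$. A finite complex measure on $H$ is determined by its Fourier transform, so the functions $e^{i\re\langle\cdot,v\rangle}$ span a dense subspace of $L^l(\mu)$. By H\"older's inequality, the convergence extends to indicator functions.

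\medskip
{\em Proof: $\mu$ has full support.} Let $t\in\C$ with $0<|t|\le1$. Replacing the coordinate $\zeta$ by $t\zeta$ is a well-defined injection of $Y$ which commutes with $\tau$. It multiplies $\Phi$ by $t$ and the measure of sets by $|t|^2$. Hence $t\mathcal R\subseteq\mathcal R$. Consequently, the finite sums $x_1+\dots+x_l$ of elements of $\mathcal R$, with repetitions allowed, are dense in $H$.

Fix such a sum and $\epsilon>0$. As $\nu$ is non-atomic, there are disjoint sets $A_1,\dots,A_l$ of positive measure, all contained in some $Y_k$, such that $\|\Phi-x_j\|<\epsilon/l$ on $A_j$. Increasing $k$, we may assume that $\|\sum_{y\in\Pi\setminus Y_k}\Phi(y)\|<\epsilon$ with positive probability. Since $\nu(Y_k)<\infty$, there is also a positive probability that $\Pi$ has exactly one point in each $A_j$ and no other point in $Y_k$. These two events are independent, and on their intersection $\|X-\sum_jx_j\|<2\epsilon$. This completes the proof of Theorem A(3).\qed

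%##############################
\section{Proof for Universal Operators}
%##############################

It remains to prove Theorem A(4). Let $\beta\in\{1,2/3\}$ and $\psi(t)=o(t^\beta)$. Let $\chi$ be given by Lemma~\ref{gauge} with $q=\beta$, and put $\vartheta(t)=\chi(t^\beta)$. As $\beta\le1$, the function $\vartheta$ is countably subadditive.

Let $a_0=d_0=1$. We choose positive integers $N_k$ inductively and set
\[d_{k+1}=N_kd_k,\qquad a_{k+1}=2N_k^{1/\beta}a_k,\qquad c_k=\tfrac12N_k^{1/2-1/\beta}.\]
Since $a_{k+1}^\beta=(2a_k)^\beta N_k$ and $\chi^*(u)=o(u)$, we can take $N_k$ so large that
\begin{equation}\label{choice2}
\frac2{N_k}\,\chi^*(a_{k+1}^\beta)\le2^{-k}.
\end{equation}
Write each $v\in\C^{d_{k+1}}$ in blocks $v^0,\dots,v^{N_k-1}\in\C^{d_k}$, and define
\[\Gamma_k(\lambda)v=c_k\sum_{j=0}^{N_k-1}\lambda^jv^j.\]
If $\beta=1$, then $c_k\sqrt{N_k}=1/2$ and Lemma~\ref{lost}(1) applies. If $\beta=2/3$, then $c_kN_k=1/2$ and Lemma~\ref{lost}(2) applies. So the limit $(E,S)$ fails Property P and has no eigenvalues. The subspace
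\[E_0=\Big\{x\in E:\ \sup_{k,n}\frac{|x_k(n)|}{a_k}<\infty\Big\}\]
is invariant under $S$ and $S^{-1}$. We let $H$ be its closure and $T=S|_H$. Lemma~\ref{lift} below shows in particular that $H\ne\{0\}$.

The operator being fixed, let $(Z,\eta,R)$ be any aperiodic system. Let $\mathcal E$ be the vector space of classes of measurable maps $F:Z\to H$ such that
\[F\circ R=T\circ F\ \text{ a.e.}\qquad\text{and}\qquad\int\vartheta(\|F\|)\,d\eta<\infty,\]
with the metric $\dist(F,G)=\int\vartheta(\|F-G\|)\,d\eta$. Convergence in $\mathcal E$ implies convergence in measure. A Cauchy sequence has an almost everywhere convergent subsequence, so $\mathcal E$ is complete by Fatou's lemma. We need an $F\in\mathcal E$ which is injective off a null set and whose law has full support. As in \cite{GW,Gr}, we make small changes on Rokhlin towers; we organize them by Baire category.

Put $A_0=Z$. For $k\ge0$, let $A_{k+1}$ be given by Lemma~\ref{rokhlin}(1) with $N=N_k$, and let $\rho_k(z)<N_k$ be the least $j\ge0$ such that $R^jz\in A_{k+1}$. Define
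\[\sigma_k(z)=a_k\sum_{n\in\Z}w(n)\one_{A_k}(R^nz).\]
By subadditivity and (\ref{choice2}),
\begin{equation}\label{sigma}
\int\vartheta\Big(\sum_k\sigma_k\Big)d\eta\le\sum_k\eta(A_k)\,\chi^*(a_k^\beta)<\infty.
\end{equation}
In particular, $\sum_k\sigma_k<\infty$ almost everywhere, and $\vartheta(C\sum_k\sigma_k)$ is integrable for each $C>0$.

Each $\Gamma_k(B)$ is a factor map with $N_k$ obvious strong bounded selectors in the sense of \cite{DDM}: the $j$-th one places $c_k^{-1}B^{-j}x$ in the $j$-th block. In the next lemma we switch between these selectors according to the level of the tower. This concentrates the lift on the small set $A_{k+1}$.

\begin{lem}\label{lift}
Let $K\ge0$ and $C>0$, and let $\varphi:Z\to\C^{d_K}$ be measurable with $|\varphi|\le Ca_K$. There is $G\in\mathcal E$ such that, for almost every $z$,
\[G(z)_K(n)=\varphi(R^nz)\ \ \text{for all }n,\qquad\|G(z)_k\|\le C\sigma_k(z)\ \ \text{for all }k>K.\]
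\end{lem}

\begin{proof}
Put $\varphi_K=\varphi$. For $k<K$, define $\varphi_k$ by (\ref{compatible}) with $\tau=R$; these functions are bounded. For $k\ge K$, define the blocks of $\varphi_{k+1}$ by
\[\varphi_{k+1}^j(z)=\begin{cases}c_k^{-1}\varphi_k(R^{-j}z)&\text{if }\rho_k(R^{-j}z)=j,\\0&\text{otherwise.}\end{cases}\]
In the sum $c_k\sum_j\varphi^j_{k+1}(R^jz)$ only $j=\rho_k(z)$ contributes, and the sum equals $\varphi_k(z)$. So the functions $\varphi_k$ are compatible. Moreover, $\varphi_{k+1}$ vanishes off $A_{k+1}$, and
\[\sup|\varphi_{k+1}|\le c_k^{-1}\sqrt{N_k}\,\sup|\varphi_k|=2N_k^{1/\beta}\sup|\varphi_k|.\]
By induction, $|\varphi_k|\le Ca_k\one_{A_k}$ for $k>K$. Let $G$ be the orbit map. By (\ref{level}), $\|G(z)_k\|\le C\sigma_k(z)$ for $k>K$, while the components with $k\le K$ are bounded. Now (\ref{sigma}) shows that $G(z)\in E_0$ almost everywhere and that $G\in\mathcal E$.
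\end{proof}

\begin{lem}\label{plant}
Let $y\in E_0$, $\epsilon>0$ and $\eta(Z_0)>0$. There is $G\in\mathcal E$ such that $\dist(G,0)<\epsilon$ and $\|G-y\|<\epsilon$ on a subset of $Z_0$ of positive measure.
\end{lem}

\begin{proof}
Choose $C>0$ with $|y_k(n)|\le Ca_k$ for all $k$ and $n$. For $x\in E$, write $x_{\le K}$ and $x_{>K}$ for the two corresponding groups of components. By (\ref{sigma}) and dominated convergence, we can fix $K$ such that
\[\|y_{>K}\|<\frac\epsilon4,\qquad\int\vartheta\Big(C\sum_{k>K}\sigma_k\Big)d\eta<\frac\epsilon2,\]
and such that $Z'=\{z\in Z_0:C\sum_{k>K}\sigma_k(z)<\epsilon/4\}$ has positive measure. As the maps $\Gamma_k(B)$ are bounded, there is $\kappa$ with $\|x_{\le K}\|\le\kappa\|x_K\|$ for all $x\in E$. Fix $L$ such that
\[2\kappa Ca_K\sum_{|n|>L}w(n)<\frac\epsilon2.\]
Take $A\subseteq Z'$ as in Lemma~\ref{rokhlin}(2). Let $\varphi$ be equal to $y_K(n)$ on $R^nA$ for $|n|\le L$, and to zero elsewhere. Let $G$ be given by Lemma~\ref{lift}.

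For almost every $z\in A$, the sequences $G(z)_K$ and $y_K$ agree on $[-L,L]$ and are bounded by $Ca_K$. Therefore
\[\|G(z)-y\|\le\kappa\|G(z)_K-y_K\|+\|G(z)_{>K}\|+\|y_{>K}\|<\epsilon.\]
On the other hand, using $\vartheta(t)\le t^\beta$ and (\ref{level}), we have
\[\dist(G,0)\le(\kappa Ca_K)^\beta(2L+1)\,\eta(A)\sum_nw(n)^\beta+\frac\epsilon2.\]
This is less than $\epsilon$ when $\eta(A)$ is small enough.
\end{proof}

{\em Proof: the law of a generic $F\in\mathcal E$ has full support.} For a non-empty open set $U\subseteq H$, let $\mathcal G_U=\{F\in\mathcal E:\eta(F\in U)>0\}$. This set is open, because convergence in $\mathcal E$ implies convergence in measure. To see that it is dense, let $F\in\mathcal E$ and $u\in U$, and let $\epsilon$ be so small that $U$ contains the ball of radius $3\epsilon$ about $u$. Pick $x$ in the essential range of $F$, and $y\in E_0$ with $\|x+y-u\|<\epsilon$. Apply Lemma~\ref{plant} with $Z_0=\{\|F-x\|<\epsilon\}$. Then $F+G\in\mathcal G_U$ and $\dist(F+G,F)<\epsilon$. It remains to intersect the sets $\mathcal G_U$ over a countable base.

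\medskip
{\em Proof: a generic $F\in\mathcal E$ is injective off a null set.} We first show that such maps are dense. Fix a Borel injection $\iota:Z\to[0,1)$. Given $F\in\mathcal E$ and $\epsilon>0$, put
\[g(z)=\re F(z)_0(0),\qquad\varphi=\epsilon\big(\lfloor g/\epsilon\rfloor+\iota\big)-g.\]
Then $|\varphi|\le\epsilon$ and $g+\varphi$ is injective. Lemma~\ref{lift} with $K=0$ gives $G\in\mathcal E$ with $G(z)_0(0)=\varphi(z)$ and $\|G\|\le\epsilon\sum_{k\ge0}\sigma_k$. Hence $F+G$ is injective off a null set. By (\ref{sigma}) and dominated convergence, $\dist(F+G,F)\to0$ as $\epsilon\to0$.

Now let $(Z_i)_{i\ge1}$ be Borel sets which separate the points of $Z$. Let $\mathcal G_{i,l}$ be the set of $F\in\mathcal E$ for which some continuous $f:H\to[0,1]$ satisfies
\[\int|f\circ F-\one_{Z_i}|\,d\eta<2^{-l}.\]
This set is open by bounded convergence. It contains every $F$ which is injective off a null set. Indeed, $\one_{Z_i}$ is then almost everywhere a Borel function of $F$, by the Lusin--Souslin theorem, and Borel indicator functions are $L^1$-limits of continuous functions with values in $[0,1]$. So $\mathcal G_{i,l}$ is dense. If $F$ belongs to all the sets $\mathcal G_{i,l}$, then each $\one_{Z_i}$ is an almost everywhere limit of functions of $F$, and so $F$ is injective off a null set.

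\medskip
By the Baire category theorem, some $F\in\mathcal E$ has both properties. Its law $\mu$ is $T$-invariant, has full support, and satisfies $\int\psi(\|x\|)\,d\mu<\infty$. By the Lusin--Souslin theorem, $F$ is an isomorphism from $(Z,\eta,R)$ onto $(H,\mu,T)$. This completes the proof of Theorem A.\qed

\end{document}
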